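\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\begin{document}

\title[Three colors and patterns with two classes]{The Erd\H{o}s-Rothschild problem for three colors and patterns with two classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $k\geq 3$ and a partition $P$ of the edge set of $K_k$ into two classes, we count the $3$-edge-colorings of a graph in which no copy of $K_k$ is colored according to $P$. We show that, for every such $P$ and large $n$, the Tur\'an graph $T_{k-1}(n)$ is the only $n$-vertex graph with the largest number of these colorings. This was known when one class of $P$ is very sparse. The statement fails for four or more colors, and it fails for partitions into three classes. The main step is a sharp version of Tur\'an's Theorem for two graphs on a common vertex set.
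\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's Theorem states that an $n$-vertex graph with no copy of $K_k$ has at most $\ex(n,K_k)$ edges, where $\ex(n,K_k)$ is the size of the balanced complete $(k-1)$-partite graph $T_{k-1}(n)$, and that only this graph attains the bound. Every coloring of the edges of $T_{k-1}(n)$ with $r$ colors avoids monochromatic copies of $K_k$. Erd\H{o}s and Rothschild~\cite{Erd} asked whether another $n$-vertex graph can have more than $r^{\ex(n,K_k)}$ colorings with this property. Yuster~\cite{Yus} treated the case $r=2$, $k=3$. Alon, Balogh, Keevash and Sudakov~\cite{ABKS} proved that, for large $n$, the answer is negative if $r\in\{2,3\}$ and positive if $r\geq 4$.

The same question may be asked for other forbidden colorings. A \emph{pattern} of $K_k$ is a partition $P$ of its edge set into nonempty classes. An edge-coloring of a graph $G$ is \emph{$P$-free} if there is no copy of $K_k$ whose partition into color classes is isomorphic to $P$. We write $\C_{r,P}(G)$ for the set of $P$-free colorings $E(G)\to[r]$. An $n$-vertex graph is \emph{$(r,P)$-extremal} if it maximizes $|\C_{r,P}(G)|$ among all $n$-vertex graphs.

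For $r=2$ the problem is solved for large $n$: Balogh~\cite{Bal} showed that the Tur\'an graph remains extremal for patterns with two classes. For $r=3$, the rainbow triangle is a pattern for which $K_n$ is extremal~\cite{BL}. Benevides, Hoppen and Sampaio~\cite{BHS} considered three colors and patterns with two classes, and they obtained the following.

\begin{theorem}[\cite{BHS}]\label{thm_BHS}
Let $P$ be a pattern of $K_k$ with two classes, one of which forms a graph whose two-color Ramsey number is at most $k$. Then $T_{k-1}(n)$ is the unique $(3,P)$-extremal graph for large $n$.
\end{theorem}

By the usual first moment bound, the class in this statement has at most $k\log_2k+1$ edges, so that almost no pattern is covered. Gupta, Pehova, Powierski and Staden~\cite{GPPS} recently solved the problem for the two-class pattern of $K_3$ and every $r$. Their table of known results lists Theorem~\ref{thm_BHS} as the only general result on two-class patterns with $r=3$, and we know of no later progress. Our main result settles this case.

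\begin{theorem}\label{main_thm}
Let $k\geq 3$ and let $P$ be any pattern of $K_k$ with two classes. There is $n_0$ such that every graph $G$ on $n>n_0$ vertices satisfies
$$|\C_{3,P}(G)|\leq 3^{\ex(n,K_k)},$$
with equality if and only if $G$ is isomorphic to $T_{k-1}(n)$.
\end{theorem}

Neither the number of colors nor the number of classes can be increased, as we show in Section~\ref{sec_final}. Theorem~\ref{main_thm} is derived from a stability result.

\begin{theorem}\label{stability_thm}
Let $k\geq3$, let $P$ be a pattern of $K_k$ with two classes and let $\delta>0$. If $n$ is sufficiently large and $G$ is an $n$-vertex graph with $|\C_{3,P}(G)|\geq 3^{\ex(n,K_k)}$, then $V(G)$ has a partition into $k-1$ classes that span at most $\delta n^2$ edges in total.
\end{theorem}

We follow the strategy of Hoppen, Lefmann and Nolibos~\cite{HLN}, which builds on~\cite{ABKS}. A coloring is replaced by a cluster graph whose edges carry lists of colors. The forbidden pattern imposes linear constraints of Tur\'an type on the number of edges with each list size, and the number of colorings is bounded by a linear program. In~\cite{HLN}, cliques with many colors are forbidden, and the constraints come from choosing colors greedily. This is not possible when the color of every edge is prescribed. Our constraint comes instead from the next theorem, whose proof is the main part of the paper.

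\subsection{A Tur\'an theorem for two graphs}

Let $R$ and $B$ be graphs on the same vertex set $V$, which we call red and blue. They may have common edges. A \emph{copy} of a graph $J$ in $(R,B)$ is an injection $V(J)\to V$ that sends the edges of $J$ to edges of $R$ and the non-edges of $J$ to edges of $B$. We say that $(R,B)$ \emph{realizes} $J$ if it contains a copy of $J$ or a copy of the complement $\overline J$.

\begin{theorem}\label{two_thm}
Let $J$ be a graph on $k\geq2$ vertices other than $C_4$ and $2K_2$. If $R$ and $B$ are graphs on the same $n$ vertices and
$$e(R)+e(B)>\left(1-\frac1{k-1}\right)n^2,$$
then $(R,B)$ realizes $J$.
\end{theorem}

Taking $R=B=T_{k-1}(n)$ shows that the bound is sharp for every $J$. The two exceptions are also necessary. Split $V$ into halves, let $R$ contain all pairs except those inside the first half, and let $B$ contain all pairs except those inside the second. Then $e(R)+e(B)=3n^2/4-O(n)$, but only graphs that split into a clique and an independent set are realized.

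Theorem~\ref{two_thm} is related to a conjecture of Diwan and Mubayi~\cite{DM}, see also~\cite{LMT}. They conjectured that, if each of $R$ and $B$ has more than $(1-\frac1{k-1})\frac{n^2}2$ edges, then $(R,B)$ contains a copy of every $k$-vertex graph $J$, apart from some exceptions with $k\in\{4,6,8\}$. They proved this for $k\leq5$ and when $J$ has a clique or an independent set of size $k-1$. Theorem~\ref{two_thm} has a weaker hypothesis, but allows the two colors to be exchanged. It implies the conjecture for self-complementary graphs, though not in general.

Section~\ref{sec_prelim} collects the known results that we use. Theorems~\ref{two_thm},~\ref{stability_thm} and~\ref{main_thm} are proved in Sections~\ref{sec_two},~\ref{sec_stab} and~\ref{sec_main}, respectively.

\section{Preliminaries}\label{sec_prelim}

A set of vertices is \emph{homogeneous} if it is a clique or an independent set. A set of four vertices is \emph{alternating} if it induces $P_4$, $C_4$ or $2K_2$. Such a set contains two disjoint edges and two disjoint non-edges, and none of its triples is homogeneous. A graph with no alternating set is a \emph{threshold graph}. Chv\'atal and Hammer~\cite{CH} showed that the vertices of a threshold graph can be ordered so that each is adjacent to all or to none of the later ones.

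We write $N(v)$ and $N[v]$ for open and closed neighborhoods, $N[T]=\bigcup_{v\in T}N[v]$, and $x(T)=\sum_{v\in T}x_v$ for a vector $x$. A vertex is \emph{simplicial} if its neighborhood is a clique. If a graph has adjacency matrix $A$ and independence number $a$, then the Motzkin-Straus Theorem~\cite{MS} gives
\begin{equation}\label{eq_MS}
x^T(I+A)x\geq \frac1a\Big(\sum_vx_v\Big)^2\qquad\text{for all }x\geq0 .
\end{equation}
We also need a classification due to Doob and Cvetkovi\'c.

\begin{theorem}[\cite{DC}]\label{thm_DC}
If the least adjacency eigenvalue of a connected graph $\Gamma$ is greater than $-2$, then one of the following holds.
\begin{itemize}
\item[(a)] $\Gamma$ is the line graph of a tree or of a unicyclic graph with an odd cycle.
\item[(b)] $\Gamma$ is obtained from the line graph of a tree by adding two nonadjacent vertices, each joined to the edges at one fixed vertex of the tree.
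\item[(c)] $\Gamma$ has at most eight vertices.
\end{itemize}
\end{theorem}

A pendant edge is simplicial in the line graph, and so are the added vertices in (b). Hence such a graph $\Gamma$ has a simplicial vertex, is a cycle, or has at most eight vertices.

\subsection{Regularity Lemma}

We use the standard notions of density, $\eps$-regular pair and $\eps$-regular equitable partition. The next two lemmas can be found in~\cite{KS}.

\begin{lemma}\label{lem_reg}
For every $\eps>0$ there is $M$ such that every $3$-colored graph on more than $M$ vertices has an equitable partition $V_1\cup\dots\cup V_m$, with $1/\eps\leq m\leq M$, that is $\eps$-regular for each of the three color classes.
\end{lemma}

Given such a partition and $\eta>0$, we assign a \emph{list} $L_{ij}\subseteq[3]$ to each pair $\{i,j\}\subseteq[m]$. If $(V_i,V_j)$ is $\eps$-regular in all colors, then $L_{ij}$ is the set of colors with density at least $\eta$ in this pair. Otherwise $L_{ij}=\emptyset$. The pairs with nonempty lists form the \emph{cluster graph} $H$, and $e_t(H)$ is the number of pairs whose list has size $t$. We say that $H$ \emph{contains} $P$ if colors can be chosen from the lists of some copy of $K_k$ so as to form the pattern $P$.

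\begin{lemma}\label{lem_emb}
For all $\eta>0$ and $k$ there is $\eps\in(0,\eta)$ such that, for $n$ sufficiently large, the cluster graph of a $P$-free coloring of an $n$-vertex graph does not contain $P$.
\end{lemma}

The following embedding lemma is also standard.

\begin{lemma}\label{lem_greedy}
Let $q\geq2$, $\beta>0$ and $\alpha=\beta/(q6^q)$. Let $X_1,\dots,X_q$ be disjoint vertex sets of size at least $\beta n$ in a graph. Assume that, for $i\neq j$, any subsets of $X_i$ and $X_j$ of size at least $\alpha n$ have density at least $1/6$. Then there is a copy of $K_q$ with one vertex in each $X_i$.
\end{lemma}

\begin{proof}
We choose one vertex at a time and replace each later set by its intersection with the neighborhood of the chosen vertex. Assume that all current sets have size at least $q\alpha n$. For each later set, fewer than $\alpha n$ vertices of the first set are adjacent to less than a sixth of it. So we can choose a vertex that retains a sixth of every later set. The sizes never drop below $\beta n/6^q=q\alpha n$.
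\end{proof}

\subsection{Stability}

We use F\"uredi's form of the stability theorem and a structural result on extremal graphs.

\begin{theorem}[\cite{Fur}]\label{thm_furedi}
A $K_k$-free graph with $m$ vertices and $\ex(m,K_k)-t$ edges can be made $(k-1)$-partite by deleting at most $t$ edges.
\end{theorem}

\begin{theorem}[see~\cite{BHS} and {\cite[Theorem~1.1]{GPPS}}]\label{thm_multi}
If $P$ is a pattern of $K_k$ with two classes and $n$ is sufficiently large, then every $(3,P)$-extremal graph on $n$ vertices is complete multipartite.
\end{theorem}

Finally, with $h(z)=-z\log_2z-(1-z)\log_2(1-z)$, we have
\begin{equation}\label{eq_entropy}
\sum_{i\leq zN}\binom Ni\leq2^{h(z)N}\qquad\text{for }0<z\leq1/2 .
\end{equation}

\section{Proof of Theorem~\ref{two_thm}}\label{sec_two}

A \emph{host} is a finite set $V$ together with graphs $R$ and $B$ on $V$. Subsets of $V$ are hosts with the induced graphs. A pair of vertices is \emph{free} if it lies in both graphs, \emph{forced} if it lies in exactly one, and \emph{void} otherwise.

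Let $D_R$ be the matrix with $D_R(u,v)=0$ if $uv\in E(R)$ and $D_R(u,v)=1$ otherwise, including when $u=v$. Define $D_B$ in the same way and let $Q=(D_R+D_B)/2$. For $U\subseteq V$ put
$$f(x)=2x(V)-x^TQx,\qquad \Phi(U)=\max\{f(x)\colon x\geq0,\ x_v=0\text{ for }v\notin U\}.$$
The maximum exists because $x^TQx\geq x^Tx$. The value of $\Phi$ is $0$ for the empty set, $1$ for a vertex, $4/3$ for a forced pair and $2$ for a free pair. It is monotone, and it is additive over disjoint sets that are joined only by free pairs. Optimizing over the scale of $x$ shows that $1/\Phi(V)$ is the minimum of $\mu^TQ\mu$ over all probability vectors $\mu$.

Under the hypothesis of Theorem~\ref{two_thm} we have $\one^TQ\one=n^2-e(R)-e(B)<n^2/(k-1)$, so that $\Phi(V)>k-1$. It therefore suffices to prove the following.

\begin{proposition}\label{prop_host}
Let $J$ be a graph on $k\geq1$ vertices other than $C_4$ and $2K_2$. Every host with $\Phi(V)>k-1$ realizes $J$.
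\end{proposition}

Threshold graphs can be embedded one vertex at a time. In any other graph we shall find at most four vertices that can be embedded whichever way the two colors are eventually assigned, and we shall then use induction.

\begin{lemma}\label{lem_threshold}
Proposition~\ref{prop_host} holds if $J$ is a threshold graph.
\end{lemma}

\begin{proof}
We may assume that $k\geq2$. Order the vertices as $u_1,\dots,u_k$ so that each $u_i$ with $i<k$ is adjacent to all or to none of the later ones. Let $s$ of these $k-1$ vertices be of the first kind and $t$ of the second.

There is a probability vector $\mu$ with $\mu^TQ\mu<1/(k-1)$. The matrices $sD_R+tD_B$ and $tD_R+sD_B$ add up to $2(k-1)Q$. Replacing $J$ by $\overline J$ if necessary, we may thus assume that $\mu^T(sD_R+tD_B)\mu<1$. Now let $\mu$ minimize this quadratic form over all probability vectors, and let $U$ be its support. The entries of $(sD_R+tD_B)\mu$ indexed by $U$ are all equal to the minimum. Writing $a_U(v)=\sum_{w\in U}D_R(v,w)\mu_w$ and $b_U(v)=\sum_{w\in U}D_B(v,w)\mu_w$, we obtain
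\begin{equation}\label{eq_budget}
s\,a_U(v)+t\,b_U(v)<\mu(U)\qquad\text{for all }v\in U .
\end{equation}

We show by induction on $s+t$ that every nonempty set $U$ satisfying~\eqref{eq_budget} contains a copy of $J$. This is clear if $s+t=0$. Suppose that $u_1$ is adjacent to all later vertices, so that $s\geq1$. Choose $v_1\in U$ with $a_U(v_1)$ minimum, and let $U'$ be its red neighborhood in $U$. Then $\mu(U')=\mu(U)-a_U(v_1)$, which is positive by~\eqref{eq_budget}. For $v\in U'$ we have
$$(s-1)a_{U'}(v)+t\,b_{U'}(v)\leq s\,a_U(v)+t\,b_U(v)-a_U(v)<\mu(U)-a_U(v_1)=\mu(U').$$
Hence $U'$ contains a copy of $J-u_1$, and we map $u_1$ to $v_1$. If $u_1$ is adjacent to no later vertex, we minimize $b_U$ and pass to the blue neighborhood instead.
\end{proof}

\subsection{Reduced hosts}

We call a nonempty host \emph{reduced} if $Q$ is positive definite and the solution of $Qx=\one$ has positive entries. Passing to such a subset is a familiar step in Tur\'an problems for multigraphs, which goes back to~\cite{BES,MS}.

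\begin{lemma}\label{lem_reduce}
Every nonempty host $V$ has a reduced subset $U$ with $\Phi(U)=\Phi(V)$.
\end{lemma}

\begin{proof}
Let $x\geq0$ be a maximizer of $f$ with minimal support $U$. The partial derivatives of $f$ vanish on $U$, that is, $(Qx)_v=1$ for $v\in U$. Thus $f(x+y)=f(x)-y^TQy$ for every $y$ supported on $U$. If some such $y\neq0$ had $y^TQy\leq0$, we could move along the line through $x$ in direction $y$ until an entry vanishes, without decreasing $f$. This contradicts the choice of $x$.
\end{proof}

A reduced host has no void pair, since this would give a singular principal submatrix of $Q$. So $Q=I+A/2$, where $A$ is the adjacency matrix of the graph $\Gamma$ of forced pairs, and the least eigenvalue of $\Gamma$ is greater than $-2$. Neighborhoods in a reduced host always refer to $\Gamma$. The solution $x$ of $Qx=\one$ maximizes $f$, and it satisfies
\begin{equation}\label{eq_weights}
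\Phi(V)=x^TQx=x(V),\qquad x(N[v])=2-x_v\quad\text{for all }v\in V .
\end{equation}
Every component of $\Gamma$ is again a reduced host. If $y$ is the restriction of $x$ to a set $Y$, then $f(x-y)=f(x)-y^TQy$ and $y^TQy\leq y^TQx=x(Y)$. Therefore
\begin{equation}\label{eq_delete}
\Phi(V\setminus Y)\geq\Phi(V)-x(Y).
\end{equation}

The next lemma uses an exchange argument in the spirit of Lov\'asz~\cite{Lov}.

\begin{lemma}\label{lem_matching}
Let $V$ be a reduced host with $\Phi(V)>m-1$, and let $\Gamma$ have an independent set of size $a\leq m$. Then there is a set $S$ of $m$ vertices such that $\Gamma[S]$ has maximum degree at most one and at most $m-a$ edges.
\end{lemma}

\begin{proof}
Let $|S'|\leq m-1$. Since $\sum_vx_v\sum_{u\in S'}Q(u,v)=|S'|<x(V)$, some vertex $v$ satisfies $\sum_{u\in S'}Q(u,v)<1$. This vertex lies outside $S'$ and has at most one neighbor in $S'$. Starting with the independent set and adding such vertices, we obtain an $m$-set with at most $m-a$ edges. Let $S$ be an $m$-set with the fewest edges. If $u$ had degree at least two in $\Gamma[S]$, the same observation for $S'=S\setminus\{u\}$ would give an $m$-set with fewer edges.
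\end{proof}

\begin{lemma}\label{lem_block}
Every reduced host $V$ has a set $T$ of one or two vertices such that
$$\Phi(V\setminus N[T])\geq\Phi(V)-|T| .$$
\end{lemma}

\begin{proof}
By additivity we may assume that $\Gamma$ is connected, and the case $|V|=1$ is trivial. If $u$ is a simplicial vertex and $v$ is a neighbor of $u$, then $T=\{u,v\}$ satisfies $N[T]=N[v]$. We are done by~\eqref{eq_weights} and~\eqref{eq_delete}. If $\Gamma$ is a cycle, then all entries of $x$ are $1/2$, so that $x(N[T])\leq2$ for any edge $T$, and we are done again.

By Theorem~\ref{thm_DC}, we are left with the case where $|V|\leq8$ and no vertex is simplicial. All degrees are then at least two. Adding up the equations $Qx=\one$ gives
$$8\geq|V|=\sum_vx_v\left(1+\frac{\deg(v)}2\right)\geq2\Phi(V).$$
If $\Phi(V)\leq2$, any pair $T$ will do. If $2<\Phi(V)\leq3$, Lemma~\ref{lem_matching} gives three vertices that span at most one edge. We let $T$ consist of two of them that are not adjacent to the third, so that $\Phi(V\setminus N[T])\geq1$.

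Finally, let $3<\Phi(V)\leq4$. By Lemma~\ref{lem_matching} there are disjoint pairs $T$ and $T'$ with no edge between them. If $\Gamma$ has an independent set of size three, we can choose $T'$ to be free, and $\Phi(V\setminus N[T])\geq2$. Otherwise,~\eqref{eq_MS} and the Cauchy-Schwarz inequality yield
$$\Phi(V)=\frac12x^T(I+A)x+\frac12x^Tx\geq\left(\frac14+\frac1{16}\right)\Phi(V)^2 .$$
Thus $\Phi(V)\leq16/5$, and $\Phi(V\setminus N[T])\geq\Phi(T')\geq4/3>\Phi(V)-2$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop_host}]
We use induction on $k$. By Lemma~\ref{lem_threshold} we may assume that $J$ has an alternating set, so that $k\geq4$. By Lemma~\ref{lem_reduce} we may assume that $V$ is reduced, with graph $\Gamma$ and vector $x$ as above. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $W$ is alternating and $u\notin W$, then $W\cup\{u\}$ contains an edge and a non-edge that are disjoint.
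\end{itemize}
Indeed, for any $w\in W$ the triple $W\setminus\{w\}$ contains both an edge and a non-edge, and one of them can be combined with the pair $uw$.

Put $V_0=V$. As long as $V_{i-1}$ is nonempty, take a reduced set $U\subseteq V_{i-1}$ with $\Phi(U)=\Phi(V_{i-1})$, apply Lemma~\ref{lem_block} to $U$ to obtain a set $T_i$, and let $V_i=U\setminus N[T_i]$. We call the sets $T_i$ \emph{blocks}. All pairs between $T_i$ and $V_i$ are free, and hence so are all pairs between different blocks. Moreover,
\begin{equation}\label{eq_blocks}
\Phi(V_i)>k-1-|T_1|-\dots-|T_i| .
\end{equation}
A block of size two is not void. We give it the color, red or blue, of a graph that contains it.

By~\eqref{eq_blocks}, the blocks $T_1$ and $T_2$ exist. We choose an index $j$ and a set $Z\subseteq V(J)$ as follows.
\begin{itemize}
\item[(a)] If $|T_1|=1$, then $j=1$ and $Z$ is a single vertex.
\item[(b)] If $|T_1|=2$ and $|T_2|=1$, then $j=2$ and $Z$ is a non-homogeneous triple.
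\item[(c)] If $T_1$ and $T_2$ are pairs of the same color, then $j=2$ and $Z$ is an alternating set.
\item[(d)] If $T_1$ and $T_2$ are pairs of different colors, then $j=2$ and $Z$ is the union of an edge and a non-edge that are disjoint.
\end{itemize}
The set in (d) exists by $(*)$ if $k\geq5$, and because $J=P_4$ if $k=4$. In each case, $T_1\cup\dots\cup T_j$ has size $|Z|$ and contains \emph{both} a copy of $J[Z]$ and a copy of its complement. So it suffices to show that $V_j$ realizes $J-Z$. By~\eqref{eq_blocks} and induction, this holds unless $W=V(J)\setminus Z$ induces $C_4$ or $2K_2$, which we assume from now on.

We have $\Phi(V_j)>3$, and we repeat the above for the graph $J[W]$, the host $V_j$ and the blocks $T_{j+1}$ and $T_{j+2}$. In cases (a), (b) and (c) at most three vertices of $W$ remain, so that $V_j$ does realize $J[W]$. We may therefore assume that $T_{j+1}$ and $T_{j+2}$ are pairs of different colors.

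Suppose that $Z$ was chosen in (a) or (b), so that $T_j=\{v\}$. Take a copy of $J[Z]$ in $T_1\cup\dots\cup T_j$, and let $u$ be the vertex mapped to $v$. By $(*)$ we can map $W\cup\{u\}$ onto $T_j\cup T_{j+1}\cup T_{j+2}$ so that an edge goes to the red pair and a non-edge goes to the blue pair. Keeping the images of $Z\setminus\{u\}$, we obtain a copy of $J$.

In the remaining case $k=8$, the blocks $T_1,\dots,T_4$ are pairs, and $T_3$ and $T_4$ have different colors. The set $Z$ is not homogeneous, and $x(V)>7$. Let $S=T_1\cup\dots\cup T_4$.

Assume first that $\Gamma$ has an independent set of size five. By Lemma~\ref{lem_matching}, there are eight vertices whose forced pairs are among three disjoint pairs. Give each of these three pairs the color of a graph that contains it. Two of them have the same color, and we map $W$ onto their union, using two disjoint edges or non-edges of $W$. We map an edge or a non-edge of $Z$ onto the third pair, and the other two vertices of $Z$ to the two unused vertices. This is a copy of $J$.

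So assume that $\Gamma$ has no independent set of size five. Then each $T_i$ is an edge of $\Gamma$, and every vertex outside $S$ is adjacent to both vertices of some $T_i$.

\begin{claim}\label{claim_triangle}
Some vertex $w\notin S$ satisfies $N(w)\cap S=T_1$ or $N(w)\cap S=T_2$.
\end{claim}

Suppose not, and let $Y$ be the set of vertices $w\notin S$ for which $N(w)\cap S$ equals $T_3$ or $T_4$. This set is covered by two neighborhoods, so $x(Y)\leq4$. The size of $N[w]\cap S$ is two for $w\in S\cup Y$, and it is at least three for all other vertices. By~\eqref{eq_weights},
$$16-x(S)=\sum_{u\in S}x(N[u])\geq3x(V)-x(S)-x(Y).$$
This gives $3x(V)\leq20$, a contradiction, and the claim follows.

By symmetry, let $\Delta=T_1\cup\{w\}$ be a triangle of $\Gamma$ that is joined to $T_2\cup T_3\cup T_4$ only by free pairs. We look for a triple $Z'\subseteq V(J)$ such that $\Delta$ realizes $J[Z']$ and $V(J)\setminus Z'$ is not homogeneous.

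If both colors occur in $\Delta$, then $\Delta$ realizes every non-homogeneous triple, and we take one inside $Z$. If $\Delta$ is monochromatic, we need a homogeneous triple, and one exists because $k\geq6$. Suppose that the set $F$ of the other five vertices is homogeneous, say a clique. A non-edge of $J$ has at most one end in $F$, and we take instead a triple in $F$ that avoids it. The vertices outside this triple span that non-edge and an edge of $F$, as required.

Replacing $J$ by $\overline J$ if necessary, we may assume that $\Delta$ contains a copy of $J[Z']$. Map an edge or a non-edge of $J-Z'$ onto $T_2$, according to the color of $T_2$. Take two of the three remaining vertices, and map them onto the red pair among $T_3$ and $T_4$ if they are adjacent, and onto the blue pair otherwise. The last vertex goes to the unused block. This gives a copy of $J$ and completes the proof of the proposition and of Theorem~\ref{two_thm}.
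\end{proof}

\section{Proof of Theorem~\ref{stability_thm}}\label{sec_stab}

Let $q=k-1$, and let the classes of $P$ be the edge sets of a graph $J$ and of $\overline J$. We first derive the constraint of our linear program. It also holds for the two exceptions in Theorem~\ref{two_thm}, since a third color is now available.

\begin{lemma}\label{lem_constraint}
If a cluster graph $H$ on $m$ vertices does not contain $P$, then
\begin{equation}\label{eq_constraint}
e_3(H)+\frac23e_2(H)\leq\frac{q-1}{2q}m^2 .
\end{equation}
\end{lemma}

\begin{proof}
Assume that~\eqref{eq_constraint} fails. For $a\in[3]$, let $H_a$ be the graph of pairs whose list contains $a$. These three graphs have at least $3e_3(H)+2e_2(H)$ edges in total, so the two largest have more than $(1-1/q)m^2$ edges together. If $J\notin\{C_4,2K_2\}$, they realize $J$ by Theorem~\ref{two_thm}, and $H$ contains $P$.

Now let $k=4$ and let $P$ consist of a perfect matching and a $4$-cycle. Put $d(i,j)=0$ if $|L_{ij}|=3$, put $d(i,j)=1$ if $|L_{ij}|=2$, and put $d(i,j)=3$ otherwise, including when $i=j$. Then
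$$\sum_{i,j}d(i,j)=3m^2-6e_3(H)-4e_2(H)<m^2 .$$
So a probability vector $\mu$ that minimizes $\sum_{i,j}d(i,j)\mu_i\mu_j$ satisfies $\sum_jd(i,j)\mu_j<1$ for every $i$ in its support. By averaging, we can successively choose $v_1,\dots,v_4$ in the support with $\sum_{i<j}d(v_i,v_j)<j-1$ for $j=2,3,4$. These vertices are distinct, all six lists between them have size at least two, and at most $0+1+2=3$ of the lists have size two.

Let $M_1,M_2,M_3$ be the perfect matchings on these four vertices, and let $F_i$ be the set of colors that are missing from some list in $M_i$. We may assume that $2\geq|F_1|\geq|F_2|\geq|F_3|$, and we have $|F_1|+|F_2|+|F_3|\leq3$. If $|F_1|=2$, choose a color $a\notin F_1$ and then a color $b\notin F_2\cup F_3\cup\{a\}$. Otherwise, choose $b\notin F_2\cup F_3$ and then $a\notin F_1\cup\{b\}$. Giving color $a$ to $M_1$ and color $b$ to $M_2\cup M_3$ produces $P$.
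\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability_thm}]
We may assume that $\delta<1$. Let $\gamma=\delta/(200q)$, and fix $\eta\in(0,\delta/10)$ such that $2^{h(5\eta)}3^{5\eta}<3^{\gamma/2}$. Take $\eps<\eta$ from Lemma~\ref{lem_emb} and $M$ from Lemma~\ref{lem_reg}, and let $n$ be large.

To each coloring in $\C_{3,P}(G)$ we assign a partition $V_1\cup\dots\cup V_m$ and a cluster graph $H$, which does not contain $P$. Call an edge of $G$ \emph{exceptional} unless it joins distinct classes $V_i$ and $V_j$ and its color lies in $L_{ij}$. There are at most $\eps n^2$ edges inside classes, at most $2\eps n^2$ edges in irregular pairs, and at most $3\eta n^2/2$ edges whose color has density less than $\eta$ in their pair. So at most $5\eta n^2$ edges are exceptional. By~\eqref{eq_entropy}, the number of colorings with a given partition and given lists is at most
$$2^{h(5\eta)n^2}\,3^{5\eta n^2}\left(2^{e_2(H)}3^{e_3(H)}\right)^{\lceil n/m\rceil^2}.$$
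There are $3^{O(n)}$ choices for the partition and the lists. Since $|\C_{3,P}(G)|\geq3^{\ex(n,K_k)}$, some coloring has a cluster graph $H$ with
\begin{equation}\label{eq_objective}
e_3(H)+e_2(H)\log_32\geq\left(\frac{q-1}{2q}-\gamma\right)m^2 .
\end{equation}
As $2/3-\log_32>1/30$, inequalities~\eqref{eq_constraint} and~\eqref{eq_objective} give $e_2(H)\leq30\gamma m^2$. Consequently $e_3(H)\geq\ex(m,K_k)-21\gamma m^2$.

The pairs with lists of size three form a $K_k$-free graph. By Theorem~\ref{thm_furedi}, it has a $q$-partite subgraph $H'$ with at least $\ex(m,K_k)-42\gamma m^2$ edges. Let $U_1,\dots,U_q$ be its classes. To bound the number of edges of $H$ inside these classes we use an argument of Alon and Yuster~\cite{AY}, as in~\cite{HLN}.

Suppose that some $U_i$ spans more than $84\gamma m^2$ edges of $H$. More than $42\gamma m^2$ of them form a bipartite graph, and adding this graph to $H'$ creates a copy of $K_k$ by Tur\'an's Theorem. The copy has at most two vertices in $U_i$ and at most one in each other class, so that exactly one of its edges is not in $H'$. Give a color from the list of this edge to its class in $P$, and any other color to the other class. This shows that $H$ contains $P$, a contradiction.

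Finally, let $W_i=\bigcup_{j\in U_i}V_j$. The number of edges of $G$ inside the sets $W_1,\dots,W_q$ is at most $5\eta n^2+84q\gamma m^2\lceil n/m\rceil^2\leq\delta n^2$.
\end{proof}

\section{Proof of Theorem~\ref{main_thm}}\label{sec_main}

The argument has the same outline as the corresponding steps in~\cite{ABKS,HLN}. Let $q=k-1$ and $\kappa=\frac1{2q}\log_3\frac98$. Fix $\beta\in(0,\frac1{6q})$ with $2^{q(h(2\beta)+2\beta)}<3^{\kappa/2}$, and let $\alpha=\beta/(q6^q)$. Let $\delta>0$ be sufficiently small in terms of these constants, and let $n$ be sufficiently large.

Let $G$ be a $(3,P)$-extremal graph on $n$ vertices. Since all colorings of $T_q(n)$ are $P$-free, we have $|\C_{3,P}(G)|\geq3^{\ex(n,K_k)}$, and in particular $e(G)\geq\ex(n,K_k)$. We must show that $G$ is isomorphic to $T_q(n)$. By Theorem~\ref{thm_multi}, the graph $G$ is complete multipartite.

Let $W_1\cup\dots\cup W_q$ be the partition given by Theorem~\ref{stability_thm}. Then
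\begin{equation}\label{eq_edges}
\ex(n,K_k)\leq e(G)\leq\sum_{i<j}|W_i||W_j|+\delta n^2\leq\ex(n,K_k)+\delta n^2,
\end{equation}
which implies that $\big||W_i|-n/q\big|\leq2\sqrt\delta\,n$ for all $i$. Let $U_i$ be a class of the multipartition of $G$ whose intersection with $W_i$ is largest. Every vertex of $W_i$ has at least $|W_i\setminus U_i|$ neighbors in $W_i$, so that $|W_i\setminus U_i|\leq2\delta n^2/|W_i|\leq4q\delta n$. The classes $U_1,\dots,U_q$ are distinct, as otherwise at least $n^2/(2q)^2$ pairs between the sets $W_i$ would be non-edges, contrary to~\eqref{eq_edges}. With $U=U_1\cup\dots\cup U_q$ and $X=V(G)\setminus U$, we get
$$|X|\leq4q^2\delta n,\qquad\big||U_i|-n/q\big|\leq3\sqrt\delta\,n .$$
If $X=\emptyset$, then $G$ is $q$-partite and we are done by Tur\'an's Theorem. So assume that $X\neq\emptyset$. Every vertex of $X$ is adjacent to all of $U$.

Call a coloring of $G$ \emph{typical} if every color has density at least $1/6$ between any two sets of size at least $\alpha n$ that lie in different classes $U_i$ and $U_j$. By Hoeffding's inequality and~\eqref{eq_edges}, the number of colorings that are not typical is at most
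\begin{equation}\label{eq_atypical}
3\cdot4^n\cdot e^{-\alpha^2n^2/18}\cdot3^{\ex(n,K_k)+\delta n^2}<\frac12\cdot3^{\ex(n,K_k)} .
\end{equation}

Consider a typical $P$-free coloring and a vertex $v\in X$. Let $L_i$ be the set of colors that appear on at least $\beta n$ edges between $v$ and $U_i$. These sets are nonempty.

\begin{claim}\label{claim_product}
We have $|L_1|\cdots|L_q|\leq8\cdot3^{q-3}$.
\end{claim}

\begin{proof}
Otherwise, either at most one of the sets $L_i$ differs from $[3]$, or exactly two do and both have size two. Two subsets of $[3]$ of size two have a common element, and they also have distinct representatives. Hence there is a coloring of the complete graph on $\{0,1,\dots,q\}$ with pattern $P$ in which the edge $0i$ has a color $c_i\in L_i$, for every $i\in[q]$. Let $X_i$ be the set of vertices of $U_i$ that are joined to $v$ in color $c_i$. Between $X_i$ and $X_j$, keep only the edges that have the color of $ij$. Lemma~\ref{lem_greedy} gives a copy of $K_q$ in the resulting graph. Together with $v$, it forms a copy of $K_k$ with pattern $P$, a contradiction.
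\end{proof}

There are at most $7^q$ choices for the sets $L_i$, and fewer than $2\beta n$ edges from $v$ to $U_i$ have a color outside $L_i$. Note that $8\cdot3^{q-3}=3^{q-1-2q\kappa}$. By~\eqref{eq_entropy} and Claim~\ref{claim_product}, the number of ways in which the edges at $v$ are colored in typical $P$-free colorings is at most
$$3^{|X|}\cdot7^q\cdot2^{q(h(2\beta)+2\beta)n}\cdot\left(8\cdot3^{q-3}\right)^{(1/q+3\sqrt\delta)n}\leq3^{\left(\frac{q-1}q-\kappa\right)n}.$$
Moreover, $G[U]$ is $q$-partite, so that
$$e(G[U])\leq\ex(n-|X|,K_k)\leq\ex(n,K_k)-\frac{q-1}q|X|(n-|X|).$$
Since $1\leq|X|\leq\kappa n/2$, the number of typical $P$-free colorings is at most
$$3^{e(G[U])}\cdot3^{\left(\frac{q-1}q-\kappa\right)n|X|}\leq3^{\ex(n,K_k)}\cdot3^{|X|(|X|-\kappa n)}<\frac12\cdot3^{\ex(n,K_k)} .$$
Together with~\eqref{eq_atypical}, this gives $|\C_{3,P}(G)|<3^{\ex(n,K_k)}$. This contradiction proves Theorem~\ref{main_thm}. \qed

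\section{Final remarks and open problems}\label{sec_final}

Combining Theorem~\ref{main_thm} with~\cite{ABKS} and~\cite{Bal}, we see that $T_{k-1}(n)$ is the unique $(r,P)$-extremal graph for large $n$ whenever $r\in\{2,3\}$ and $P$ has at most two classes. The same then holds if we forbid a family of patterns that includes such a $P$. We now show that both restrictions are needed.

\begin{proposition}
\begin{itemize}
\item[(a)] For every $r\geq4$ and all sufficiently large $k$, there is a pattern $P$ of $K_k$ with two classes such that $T_{k-1}(n)$ is not $(r,P)$-extremal for large $n$.
\item[(b)] For $k\in\{3,6,9\}$, there is a pattern $P$ of $K_k$ with three classes such that $T_{k-1}(n)$ is not $(3,P)$-extremal for large $n$.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), let one class of $P$ be a single edge, so that the other contains $K_{k-1}$. Put $p=k-2$ and index the classes of $T_{p^r}(n)$ by $[p]^r$. Allow color $a$ between two classes if their indices differ in coordinate $a$. Every color class is then $p$-partite, so these colorings are $P$-free. The logarithm of their number, divided by $\binom n2$, tends to
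$$\log r-\frac rp\log\frac r{r-1}+O_r(p^{-2}).$$
Since $r\log\frac r{r-1}\leq4\log\frac43<\log r$, this exceeds $(1-\frac1{p+1})\log r$ for large $p$.

For (b), write $k=3j$. Take three copies of $K_{j+1}$ in $K_k$ such that any two share exactly one vertex and no vertex lies in all three. Let $P$ place them in three different classes. Split $K_n$ into $j$ almost equal parts, and allow colors $1$ and $2$ inside the parts and all colors between them. Color $3$ contains no $K_{j+1}$, so these colorings are $P$-free. Their number is $3^{(1-c/j+o(1))\binom n2}$ with $c=\log_3\frac32<0.37$, and $c/j<1/(3j-1)$ for $j\leq3$.
\end{proof}

The construction in (b) loses to the Tur\'an graph for $j\geq4$. This suggests that only finitely many patterns are exceptional when $r=3$.

\begin{question}
Let $k\geq10$ and let $P$ be a pattern of $K_k$ with three classes. Is $T_{k-1}(n)$ the unique $(3,P)$-extremal graph for large $n$?
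\end{question}

We finally return to the conjecture of Diwan and Mubayi. Under its hypothesis, the uniform vector $\mu$ satisfies $\mu^T(sD_R+tD_B)\mu<1$ whenever $s+t=k-1$. The proof of Lemma~\ref{lem_threshold} then finds a copy of $J$ without exchanging the colors. So the conjecture holds for all threshold graphs, which include the graphs with a homogeneous set of size $k-1$ treated in~\cite{DM}. Our induction does not give the general case, because Lemma~\ref{lem_block} only controls the average of the red and blue densities. It would be interesting to find a version of that lemma that controls each of them.

\end{document}
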